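\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Omtil}{\widetilde\Omega}
\newcommand{\Thtil}{\widetilde\Theta}
\newcommand{\Sp}{\textsc{Sperner}}
\newcommand{\Mi}{\textsc{Miranda}}
\newcommand{\Br}{\textsc{Brouwer}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\vin}{in}
\DeclareMathOperator{\vout}{out}

\title{Hardness Results for Sperner's Lemma\\ in the Communication Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that when the colors of a Sperner coloring in fixed dimension $d$ are distributed among several players, they can find a panchromatic simplex with polylogarithmic communication if and only if one player holds all but at most two colors. Two players with at least three colors each need $n^{d-1}/\polylog n$ bits on the grid of side $n$, so they can do essentially no better than querying vertices one at a time. We prove the analogous result for Brouwer fixed points when the coordinates of the map are distributed.
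\end{abstract}

\tableofcontents

\section{Introduction}

We determine which ways of distributing a Sperner coloring among several players allow them to find a panchromatic simplex with little communication. In every fixed dimension, either binary search succeeds or polynomially many bits are needed.

Sperner's lemma is the combinatorial form of Brouwer's fixed point theorem, and it underlies existence proofs for equilibria and fair divisions. The query complexity of finding such fixed points is well understood. On a $d$-dimensional grid of side $n$ it is $\Theta(n^{d-1})$, even for randomized algorithms \cite{HPV89,CD08,CT07}.

Roughgarden and Weinstein \cite{RW16} began the study of fixed points in the communication model, with a view to lower bounds for Nash equilibria. Such bounds were later proved in \cite{BR17,GR18}. Ganor, Karthik and P\'alv\"olgyi \cite{GKP21} introduced the communication version of Sperner's lemma. The triangulation is public, the $d+1$ colors are distributed, and each player knows which vertices have each of his colors.

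In this model the problem can be far easier than in the query model. Ganor, Karthik and P\'alv\"olgyi gave a protocol with $O(\log^2 n)$ bits for two players, one of whom holds at most two colors. This covers every two-player problem with $d\le4$, and a variant handles three players in the plane. They also proved a polynomial lower bound, but it needs the dimension to grow logarithmically with the size of the triangulation. This leaves the problem open in every fixed dimension $d\ge5$ for two players, and in every fixed dimension $d\ge3$ for more players. As far as we know, no superpolylogarithmic lower bound has been proved in any of these cases.

The closest result in fixed dimension is due to Hollender and Rubinstein \cite{HR23}. They used the number-on-forehead model to prove a polynomial lower bound for envy-free cake cutting among four agents with non-monotone valuations. We use that model too. An extra difficulty here is that color classes must partition the vertices, so a vertex cannot change color without the knowledge of the owners of both the old and the new color.

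\subsection{Our Results}

{\bf The known protocol covers exactly the easy cases.}
The following statement is made precise in Theorem~\ref{thm:sperner}.

\begin{theorem}[Hardness for Sperner's Lemma (Informal)]
Fix the dimension $d$ and a distribution of the colors. If every player misses at least three colors, then finding a panchromatic simplex requires $n^{\Omega(1)}$ bits of randomized communication. For all but five such distributions, and in particular for all with two players, the complexity is $\Thtil(n^{d-1})$.
\end{theorem}

For example, two players with three colors each need $\Thtil(n^4)$ bits in dimension five. If one of them hands a color to the other, $O(\log^2n)$ bits suffice. Four players with one color each need $\Omtil(n)$ bits in dimension three, and $O(\log^2 n)$ bits suffice once any two of them pool their inputs. In the five exceptional cases we prove polynomial hardness but do not determine the exponent, which lies between $(d-1)/2$ and $d-1$.

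{\bf Brouwer's theorem has a similar threshold.}
In the concatenation model of \cite{GKP21}, each player holds some of the coordinates of a Lipschitz map of $[0,1]^d$ to itself. We show that an $\epsilon$-fixed point can be found with $O(\log^2(1/\epsilon))$ bits if one player holds all but at most one coordinate. Otherwise the complexity is $\Thtil(\epsilon^{1-d})$, except for three players in dimension three, where we prove the lower bound $\Omtil(1/\epsilon)$. In that last case, each player in effect holds a surface separating two opposite faces of a cube, and the task is to find a point near all three surfaces.

\subsection{Our Reduction: Discussion and an Example}

Take $d=3$ and name the colors $A_0,A_1,B_0,B_1$. Treat the last coordinate as time, so that a coloring is a sequence of planar pictures. For bits $u$ and $v$, a \emph{wire} is a small picture whose central part is
\[
\begin{matrix}
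A_0&A_u&A_u&A_0&A_0\\
B_0&B_0&B_v&B_v&B_0.
\end{matrix}
\]
No $2\times2$ square sees all four colors. A wire can be moved around, or cancelled against its mirror image, without producing a panchromatic simplex. Erasing a wire can produce one only if $uv=1$. So the wire behaves like the integer $uv$, although the owners of the $A$ colors need only know $u$, and the owners of the $B$ colors need only know $v$.

Our main gadget implements the equation
\[
uv=uvt+uv(1-t)
\]
when the bit $t$ is hidden from one player, say the owner of $A_1$. That player simply draws his patch twice. The $B_1$ patch must now travel from one copy to the other if $t=1$, and leaving the first copy would produce a panchromatic simplex. The other players therefore wrap that copy in a third color, move the $B_1$ patch away, and remove the wrapping. This takes three colors outside the hands of the uninformed player, which explains the threshold.

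Now consider the identity
\[
1=st+s(1-t)+(1-s).
\]
The boundary condition of Sperner's lemma supplies one wire of value $1$. We split it twice and erase the three resulting wires. Every panchromatic simplex then lies next to the wire whose product equals $1$, and so reveals which product that is. We carry this out for a large identity in which finding a nonzero product is as hard as set disjointness.

\section{Preliminaries}

The dimension $d\ge2$ is fixed, and all implicit constants may depend on it. The symbols $\Omtil$ and $\Thtil$ hide polylogarithmic factors. We write $[l,r]$ for an interval of integers (except in the domain of \Br), and $[E]$ for the indicator of a statement $E$. A \emph{cell} of $\Z^k$ is a translate of $\{0,1\}^k$.

There are $p$ players, who write on a shared blackboard. Randomized protocols use public coins and err with probability at most $1/3$.

\subsection{Three Fixed Point Problems}

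Let $V_n=\{z\in\Z_{\ge0}^d:z_1+\dots+z_d\le n\}$ and put $z_0=n-z_1-\dots-z_d$. Fix a triangulation of the convex hull of $V_n$, with vertex set $V_n$, in which adjacent vertices differ by at most $1$ in each of $z_0,\dots,z_d$. The standard subdivision into $n^d$ simplices has this property. Every simplex then has all its vertices in one cell.

\begin{definition}[$\Sp_n$]
The colors $0,\dots,d$ are distributed among the players. The input is a coloring of $V_n$ in which $z$ has color $i$ only if $z_i>0$. The owner of a color knows the set of vertices of that color. The goal is to find a simplex with all $d+1$ colors.
\end{definition}

We promise that the players' sets form such a coloring. This only makes the lower bounds stronger.

\begin{definition}[$\Br_\epsilon$]
The coordinates $1,\dots,d$ are distributed among the players. The input is a map $f:[0,1]^d\to[0,1]^d$ that is $2$-Lipschitz in the maximum norm. The owner of $i$ knows $f_i$. The goal is to find a point $q$ with $\|f(q)-q\|_\infty\le\epsilon$.
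\end{definition}

We study \Br{} through a discrete form of the Poincar\'e--Miranda theorem.

\begin{definition}[$\Mi_n$]
The owner of coordinate $i$ knows a function $\sigma_i:[0,n]^d\to\{0,1\}$ that equals $0$ where $z_i=0$ and $1$ where $z_i=n$. The goal is to find a cell on which no $\sigma_i$ is constant.
\end{definition}

In each problem, the \emph{type} of the distribution is the list $k_1\ge\dots\ge k_p\ge1$ of the numbers of colors or coordinates held by the players.

\subsection{Number-on-Forehead Communication}

In the number-on-forehead (NOF) model, the input is $\xi=(\xi_1,\dots,\xi_p)$ and player $j$ sees everything except $\xi_j$. For $p=2$ this is the usual two-party model.

In \emph{unique disjointness}, forehead $j$ carries bits $w_{1j},\dots,w_{mj}$. The players are promised that $\sum_i\prod_j w_{ij}\in\{0,1\}$, and must compute this sum. Let $D_p(m)$ be the randomized complexity of this problem.

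\begin{fact}\label{fact:disj}
We have $D_2(m)=\Omega(m)$ \cite{KS92,Raz92}, and $D_p(m)=\Omega(\sqrt m/(2^pp))$ for all $p\ge2$ \cite{She14}.
\end{fact}

\subsection{Term Identities}

A \emph{term} is a tuple $\tau=(\tau_1,\dots,\tau_p)$, where $\tau_j$ is a $0/1$ function of $\xi_j$. It is \emph{satisfied} if all $\tau_j(\xi_j)=1$. The term $\one$ has all $\tau_j\equiv1$. If $t$ is a $0/1$ function of a single $\xi_j$, then $\tau t$ is the term obtained by replacing $\tau_j$ with $\tau_jt$. A \emph{split} is a formal expression $\tau-\tau t-\tau(1-t)$.

\begin{definition}[Term identity]
A \emph{term identity of size $N$} is an equation $\one=R_1+\dots+R_N$ in the free abelian group generated by the terms, in which each $R_i$ is, up to sign, a split or a single term. The single terms are the \emph{targets}. The \emph{search problem} of the identity is to find the index of a satisfied target, in the NOF model.
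\end{definition}

On any input the splits evaluate to $0$ and $\one$ evaluates to $1$, so a satisfied target exists. Term identities are a version of Nullstellensatz refutations with unary integer coefficients, which capture the class PPAD in the query model \cite{GHJ+22}.

\section{Main Results}

\begin{theorem}\label{thm:sperner}
Fix a distribution of the $d+1$ colors. Then $\Sp_n$ has a deterministic protocol with $O(n^{d-1})$ bits, and exactly one of the following cases applies.
\begin{enumerate}
\item One player holds at least $d-1$ colors. Then there is a deterministic protocol with $O(\log^2n)$ bits.
\item The players can be divided into two teams that hold at least three colors each. Then every randomized protocol uses $\Omtil(n^{d-1})$ bits.
\item The type is $(1,1,1,1)$, $(2,2,1)$, $(2,1,1,1)$, $(1,1,1,1,1)$ or $(2,2,2)$. Then every randomized protocol uses $\Omtil(n^{(d-1)/2})$ bits.
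\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:brouwer}
Fix a distribution of the $d$ coordinates. Then $\Br_\epsilon$ has a deterministic protocol with $O(\epsilon^{1-d})$ bits, and exactly one of the following cases applies.
\begin{enumerate}
\item One player holds at least $d-1$ coordinates. Then there is a deterministic protocol with $O(\log^2(1/\epsilon))$ bits.
\item The players can be divided into two teams that hold at least two coordinates each. Then every randomized protocol uses $\Omtil(\epsilon^{1-d})$ bits.
\item The type is $(1,1,1)$. Then every randomized protocol uses $\Omtil(1/\epsilon)$ bits.
\end{enumerate}
\end{theorem}

Both theorems follow from four lemmas.

\begin{lemma}\label{lem:embed}
There is a constant $C$ with the following property. Fix a distribution with $k_1\le d-2$ for \Sp{} or for \Mi, and let $n\ge CN^{1/(d-1)}$. The search problem of any $p$-player term identity of size $N$ reduces, without communication, to $\Sp_n$ or $\Mi_n$ respectively.
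\end{lemma}

\begin{lemma}\label{lem:hard}
Fix $p\ge2$. For every power of two $m\ge2$, there is a $p$-player term identity of size $m\polylog m$ whose search problem has randomized complexity $\Omega(D_p(m-1))$.
\end{lemma}

\begin{lemma}\label{lem:upper}
$\Sp_n$ and $\Mi_n$ have deterministic protocols with $O(n^{d-1})$ bits, and with $O(\log^2n)$ bits if $k_1\ge d-1$.
\end{lemma}

\begin{lemma}\label{lem:equiv}
For any distribution, and without communication, $\Br_\epsilon$ reduces to $\Mi_n$ if $n\ge3/\epsilon$, and $\Mi_n$ reduces to $\Br_\epsilon$ if $\epsilon<1/(2dn)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:sperner} and~\ref{thm:brouwer}]
By Lemma~\ref{lem:equiv}, we may replace \Br{} by \Mi. The upper bounds are Lemma~\ref{lem:upper}. If $k_1\le d-2$, then Lemmas~\ref{lem:embed} and~\ref{lem:hard} give the lower bound $\Omega(D_p(m-1))$ for some $m\ge n^{d-1}/\polylog n$. In case~3 we apply Fact~\ref{fact:disj} directly. In case~2 we first merge each team into one player, which cannot increase the complexity. The merged distribution has $p=2$ and $k_1\le d-2$.

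The cases are clearly disjoint. To see that they are exhaustive, let $k_1\le d-2$. For \Sp, if $k_1\ge3$ then the first player forms one team. Otherwise all parts are $1$ or $2$. If there are at least six colors and some part is $1$, there is a team with exactly three colors. If there are at least eight colors and all parts are $2$, there is a team with exactly four. The five listed types remain. For \Mi, there are two suitable teams unless $k_1=1$ and $d=3$.
\end{proof}

\subsection{Outline of Remaining Sections}

Section~\ref{sec:embed} contains the main construction and proves Lemma~\ref{lem:embed}. Section~\ref{sec:hard} proves Lemma~\ref{lem:hard}. Section~\ref{sec:upper} gives the protocols of Lemma~\ref{lem:upper}, which are essentially known. Lemma~\ref{lem:equiv} is proved in Appendix~\ref{sec:equiv}.

\section{Reducing Term Identities to Fixed Point Problems}\label{sec:embed}

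Throughout this section $k_1\le d-2$, so $d\ge3$. Every player misses at least three colors in \Sp, and at least two coordinates in \Mi.

\subsection{Marks and Labels}

We treat the two problems together. In \Sp, a \emph{label} is a color, a \emph{mark} is also a color, and each label \emph{carries} itself. In \Mi, a label is a vector $\sigma\in\{0,1\}^d$, and it carries the marks $(i,\sigma_i)$. The marks $(i,0)$ and $(i,1)$ belong to the owner of $i$. In both problems, a solution gives a cell whose labels together carry all marks.

We choose four marks $A_0,A_1,B_0,B_1$ so that no player owns both an $A$ mark and a $B$ mark. In \Sp, if some player holds two colors, let these be the $A$ marks and let the $B$ marks be two colors that he misses. Otherwise take any four colors. In \Mi, take the marks of two coordinates with different owners.

After renumbering, we define a \emph{background} label, and a label $\Lambda(y;a,b)$ for $y\in\Z^{d-2}$ and bits $a,b$, as follows.
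\begin{itemize}
\item In \Sp, $A_0=d$, $A_1=d-2$, $B_0=0$ and $B_1=d-1$. The background is $A_0$. The label $\Lambda(y;a,b)$ is the least $i\le d-3$ with $y_i\ge1$, if there is one. Otherwise it is $A_a$ if $y_{d-2}\ge1$, and $B_b$ if $y_{d-2}\le0$.
\item In \Mi, $A_a=(d,1-a)$ and $B_b=(d-1,b)$. The background is $(0,\dots,0,1)$, and
\[
\Lambda(y;a,b)=\bigl([y_1\ge1],\dots,[y_{d-2}\ge1],\,b,\,1-a\bigr).
\]
\end{itemize}

Let $Y_r=[-r,r+1]^{d-2}$. The following properties are immediate from the definitions, and they are symmetric in $A$ and $B$.
\begin{enumerate}
\item[(L1)] The background carries neither $A_1$ nor $B_1$. The label $\Lambda(y;a,b)$ carries neither $A_{1-a}$ nor $B_{1-b}$.
\item[(L2)] If the labels $\Lambda(y;\cdot,\cdot)$ with $y$ in a cell of $\Z^{d-2}$ together carry all marks, then that cell is $Y_0$. Indeed, each coordinate must take a value $\ge1$ and a value $\le0$.
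\item[(L3)] Whether $\Lambda(y;a,b)$ carries a given mark can depend on $a$ only if it is an $A$ mark, and on $b$ only if it is a $B$ mark.
\end{enumerate}

The threshold $k_1\le d-2$ enters through the next claim.

\begin{claim}[Shields]\label{clm:shield}
Let $j$ be a player who owns no $B$ mark. There are a map $\sh$ from labels to labels and a constant $c\in\{0,1\}$ such that:
\begin{enumerate}
\item[(S1)] some mark is carried by no label $\sh(\lambda)$;
\item[(S2)] $\sh(\lambda)$ carries one of $A_{1-c},B_0,B_1$ only if $\lambda$ carries that mark;
\item[(S3)] $\lambda$ and $\sh(\lambda)$ carry the same marks of player $j$;
\item[(S4)] property (L3) also holds for $\sh(\Lambda(y;a,b))$.
\end{enumerate}
The same holds with $A$ and $B$ exchanged.
\end{claim}

\begin{proof}
In \Sp, player $j$ misses a color $s\notin\{B_0,B_1\}$. Let $\sh$ replace $B_0$ and $B_1$ by $s$ and fix the other colors. Put $c=1$ if $s=A_1$, and $c=0$ otherwise. Then $s\ne A_{1-c}$, and all four properties follow.

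In \Mi, player $j$ misses a coordinate $s$ other than that of the $B$ marks. Let $\sh$ reset $\sigma_s$ to its background value, and put $c=0$. Property (S2) holds because the background does not carry $A_1$, and the other properties are clear.

Both arguments remain valid with $A$ and $B$ exchanged.
\end{proof}

\subsection{Pictures and Moves}

We regard $z_d$ as time, and write points of $\Z^{d-1}$ as $(y,x)$ with $y\in\Z^{d-2}$ and $x\in\Z$.

\begin{definition}
A \emph{picture} assigns to every input $\xi$ a labeling of $\Z^{d-1}$, subject to two conditions. The labeling equals the background outside a fixed finite box. For every mark owned by a player $j$, the set of points carrying it does not depend on $\xi_j$.

On a given input, a cell is \emph{complete} for a pair of pictures $P,Q$ if the labels of $P$ and $Q$ on it together carry all marks. The pair is a \emph{move} if no cell is complete on any input. A picture $P$ is \emph{sound} if $P,P$ is a move. We write $P\sim Q$ if a finite sequence of moves leads from $P$ to $Q$.
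\end{definition}

Both pictures of a move are sound. Let $0$ be the background picture. Let $-P$ be the mirror image of $P$ under $x\mapsto-x$. Let $P+Q$ consist of translates of $P$ and $Q$ in boxes at distance at least $3$ from each other. The next claim is a discrete version of the usual construction of homotopy groups.

\begin{claim}\label{clm:group}
A sound picture is equivalent to each of its translates. The equivalence classes of sound pictures form an abelian group, in which $-P$ is the inverse of $P$.
\end{claim}

\begin{proof}
For a map $\psi:\Z\to\Z$, let $P\circ\psi$ be obtained by applying $\psi$ to one fixed coordinate before reading the label. Suppose that for every integer $i$, the four values of $\psi$ and $\psi'$ on $\{i,i+1\}$ lie in a set of two consecutive integers. Then the labels that $P\circ\psi$ and $P\circ\psi'$ show on a cell all occur on one cell of $P$. So this pair is a move.

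Let $\psi_k(i)=i-[i>k]$. The maps $\psi_k$ and $\psi_{k-1}$ satisfy the condition above. For large $k$ we have $P\circ\psi_k=P$, and for very negative $k$ we get a unit translate of $P$. All changes occur within distance $1$ of the box of $P$.

Since $d-1\ge2$, one summand can be moved around another by unit translations. So the class of $P+Q$ does not depend on the placement. By first moving the summands far apart, we see that it depends only on their classes. Commutativity and associativity follow.

Finally, translate $P$ into the region $x\le-2$, and apply $\psi_k(x)=\min(-|x|,k)$ to the coordinate $x$. Again $\psi_k$ and $\psi_{k-1}$ satisfy the condition. For $k=0$ we get $P+(-P)$, and for very negative $k$ we get $0$.
\end{proof}

In this proof, the number of moves and the space they use depend only on $d$ and on the sizes and positions of the boxes involved.

\subsection{Wires}

An \emph{$A$-bit} is a $0/1$ function of $\xi$ that does not depend on $\xi_j$ for any owner $j$ of an $A$ mark. We define \emph{$B$-bits} in the same way.

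\begin{definition}[Standard picture]
Let $\alpha$ assign an $A$-bit and $\beta$ assign a $B$-bit to each point of $\Z^{d-1}$, all but finitely many of them identically zero. Suppose that
\[
\alpha(y,x)=a(x)\quad\text{and}\quad\beta(y,x)=b(x)\qquad\text{for all }y\in Y_0,
\]
where $a(x)=a(x+1)$ for odd $x$, and $b(x)=b(x+1)$ for even $x$. Let $D$ be a finite set containing every point within $\ell_\infty$-distance $1$ of the supports of $\alpha$ and $\beta$. The \emph{standard picture} with these data has label $\Lambda(y;\alpha(y,x),\beta(y,x))$ on $D$, and the background elsewhere. We call $a$ and $b$ its \emph{traces} and $D$ its \emph{stage}.
\end{definition}

By (L3), this is indeed a picture.

\begin{claim}\label{clm:trace}
Let $P$ and $Q$ be standard pictures that have the same stage, or the same $\alpha$ and $\beta$. On any input, a cell that is complete for $P,Q$ has the form $Y_0\times\{x,x+1\}$. Moreover, the $a$-traces of $P$ and $Q$ together take both values on $\{x,x+1\}$, and so do their $b$-traces.
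\end{claim}

\begin{proof}
A complete cell carries $A_1$. By (L1) it meets the support of $\alpha$ in $P$ or in $Q$, so it lies in both stages. Now apply (L2) and (L1).
\end{proof}

In particular, standard pictures are sound, and two of them with the same traces are equivalent. We may therefore describe them by their traces. Claim~\ref{clm:trace} also gives the following rule for passing between standard pictures.

\begin{quote}
{\bf Trace rule.} One trace may be changed on an interval $[l,r]$ if the other trace is constant on $[l-1,r+1]$.
\end{quote}

\begin{definition}[Wire]
For an $A$-bit $u$, a $B$-bit $v$ and a constant $c\in\{0,1\}$, let $W_c(u,v)$ be the standard picture with traces
\[
a=u\text{ on }[1,2],\qquad a=c\text{ on }[3,4],\qquad b=v\text{ on }[2,3],
\]
and zero elsewhere. To be definite, $\alpha$ and $\beta$ vanish for $y\notin Y_0$, and the stage is $Y_1\times[0,5]$. The \emph{wire} is $W(u,v)=W_0(u,v)$.
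\end{definition}

\subsection{Splitting a Wire}

\begin{lemma}\label{lem:split}
Let $u$ be an $A$-bit, $v$ a $B$-bit, and $t$ a $0/1$ function of $\xi_j$.
\begin{enumerate}
\item If $j$ owns no $B$ mark, then $W(u,v)\sim W(u,vt)+W(u,v(1-t))$.
\item If $j$ owns no $A$ mark, then $W(u,v)\sim W(ut,v)+W(u(1-t),v)$.
\end{enumerate}
Each equivalence uses $O(1)$ moves in a box of side $O(1)$.
\end{lemma}

\begin{proof}
We begin with part 1. Note that $vt$ and $v(1-t)$ are $B$-bits. Take $\sh$ and $c$ from Claim~\ref{clm:shield}. We first prove
\begin{equation}\label{eq:split}
W_c(u,v)\sim W_c(u,vt)+W_c(u,v(1-t)).
\end{equation}

Translate $W_c(u,v)$ by $10$, so that $a=u$ on $[11,12]$, $a=c$ on $[13,14]$, and $b=v$ on $[12,13]$. Apply the trace rule three times: set $a=u$ on $[1,10]$, then $b=vt$ on $[2,11]$, and then $a=c$ on $[3,10]$. This gives the traces $a,b$ below. We want to replace $b$ by $b'$.
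\[
\begin{array}{c|cccccccc}
x&1&2&3&4,\dots,10&11&12&13&14\\\hline
a&u&u&c&c&u&u&c&c\\
b&0&vt&vt&vt&vt&v&v&0\\
b'&0&vt&vt&0&0&v(1-t)&v(1-t)&0
\end{array}
\]

Realize the traces $a,b$ by the following standard picture $P$, with stage $Y_3\times[0,15]$. Put $\alpha=u$ on $Y_0\times([1,2]\cup[11,12])$, and $\alpha=c$ on the rest of $Y_2\times[3,14]$. Put $\beta(y,x)=b(x)$ for $y\in Y_2$. Elsewhere both vanish. Define $Q$ in the same way from $a,b'$.

Let $K=Y_1\times[10,13]$. Obtain $P^*$ and $Q^*$ from $P$ and $Q$ by applying $\sh$ to all labels in $K$ on the inputs with $t=1$. These are pictures. The marks of player $j$ are unaffected, by (S3). Every other player sees $t$, and by (S4) he can locate his own marks.

We claim that $P,P^*,Q^*,Q$ is a sequence of moves. On inputs with $t=0$, all four coincide with the sound picture $P$. So let $t=1$, and suppose that a cell $Z$ is complete for two consecutive pictures of the sequence.

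Suppose first that $Z$ is disjoint from $K$. Then it is complete for $P,Q$. By Claim~\ref{clm:trace}, $Z=Y_0\times\{x,x+1\}$ with $a(x)\ne a(x+1)$. As $Z$ avoids $K$, we have $x\in\{0,2,14\}$. In each of these cases $b$ and $b'$ take a single common value on $\{x,x+1\}$, contradicting Claim~\ref{clm:trace}.

Hence $Z$ meets $K$, and so lies in $Y_2\times[9,14]$. In this box $\alpha=c$ outside $Y_0\times[11,12]$. Since $Z$ carries $A_{1-c}$, properties (L1) and (S2) show that it meets $Y_0\times[11,12]$. Therefore $Z\subseteq K$. But each of the three pairs lacks a mark on $K$:
\begin{itemize}
\item The pair $P,P^*$ lacks $B_{1-v}$ by (L1) and (S2), because $\beta=v$ on $K$.
\item The pair $P^*,Q^*$ lacks the mark given by (S1).
\item The pair $Q^*,Q$ lacks $B_1$ by (L1) and (S2), because $\beta=0$ on $K$.
\end{itemize}
This proves $P\sim Q$. Setting $a=0$ on $[5,10]$ by the trace rule now gives \eqref{eq:split}.

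If $c=0$, part 1 is proved. For $c=1$ we need one more relation:
\begin{equation}\label{eq:shift}
W_0(u,v)+W_1(0,v)\sim W_1(u,v).
\end{equation}
Place the second summand at offset $10$. Then $a=u$ on $[1,2]$, $a=1$ on $[13,14]$, and $b=v$ on $[2,3]\cup[12,13]$. By the trace rule, we may successively set $b=v$ on $[4,11]$, $a=1$ on $[3,12]$, $b=0$ on $[4,13]$, and $a=0$ on $[5,14]$. This proves \eqref{eq:shift}. Thus $W(u,v')\sim W_1(u,v')-W_1(0,v')$ for every $B$-bit $v'$. Part 1 follows by applying \eqref{eq:split} to $W_1(u,v)$ and to $W_1(0,v)$.

Every property used so far is symmetric in $A$ and $B$. Exchanging their roles gives the splitting of part 2 for the standard picture with $b=v$ on $[1,2]$ and $a=u$ on $[2,3]$. These are the traces of the mirror image of $W(u,v)$ under $x\mapsto4-x$. So part 2 follows by taking inverses.

Finally, the number of steps and the boxes used do not depend on the functions $u,v,t$.
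\end{proof}

\subsection{Putting it All Together}

We need one result on routing, which follows from the bounds for paths and Cartesian products in \cite{ACG94}.

\begin{fact}\label{fact:route}
For fixed $d$, every permutation of the grid $[1,k]^{d-1}$ can be carried out in $O(k)$ rounds, each consisting of disjoint swaps of adjacent positions.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $J$ be the set of players who own no $A$ mark. The players outside $J$ own no $B$ mark. For a term $\tau$, put
\[
W(\tau)=W\Bigl(\prod_{j\in J}\tau_j,\ \prod_{j\notin J}\tau_j\Bigr).
\]
The first argument is an $A$-bit and the second is a $B$-bit. By Lemma~\ref{lem:split}, every split satisfies
\begin{equation}\label{eq:null}
W(\tau)-W(\tau t)-W(\tau(1-t))\sim0.
\end{equation}
If $\tau$ is not satisfied, then $W(\tau)$ lacks $A_1$ or $B_1$. So the pair $0,\pm W(\tau)$ can have a complete cell only on inputs that satisfy $\tau$.

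{\bf The sequence of pictures.}
Let $\one=R_1+\dots+R_N$ be the identity. Divide a cube in $\Z^{d-1}$ into \emph{slots} of constant side, each of which can hold one wire at its center. Make the slots large enough that the contents of two adjacent slots can be exchanged by unit translations in the interior of their union.

Group the slots into at least $2N$ cubical \emph{rooms} of constant side. Make the rooms large enough that the equivalences \eqref{eq:null} and $W(\tau)-W(\tau)\sim0$, for wires in designated slots, take place in the interior of one room. The cube then has $O(N^{1/(d-1)})$ slots along each side.

We start with $W(\one)$ in one room and proceed in three phases.
\begin{enumerate}
\item For each $R_i$, in a room of its own, create from the background one signed wire for each signed term of $-R_i$. For a split, use the moves of \eqref{eq:null} in reverse. For a target, draw the wire in a single step.
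\item The signed terms of all wires now add up to $\one-\sum_iR_i=0$. So the wires can be matched into pairs $W(\tau),-W(\tau)$. Use Fact~\ref{fact:route} to bring each pair to a room of its own.
\item Cancel every pair.
\end{enumerate}

Operations in different rooms, and swaps within a round, run in parallel. We pad shorter operations by repeating a sound picture. Parallel operations are separated by background, so no cell sees two of them. The sequence ends with $0$ and has length $O(N^{1/(d-1)})$. Its schedule does not depend on $\xi$. A complete cell can occur only in the room of a satisfied target, at the step when its wire is drawn.

{\bf The first two layers.}
Use coordinates in which the initial wire is untranslated, and let $Z_0=Y_0\times[1,2]$. Define two labelings of all of $\Z^{d-1}$, independent of $\xi$, by
\[
P_0(y,x)=\Lambda\bigl(y;1,[x\ge2]\bigr),\qquad
P_1(y,x)=\Lambda\bigl(y;[(y,x)\in Z_0],[x\ge2]\bigr).
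\]
Let $P_2$ be a standard picture in which $\alpha$ is the indicator of $Z_0$ and $\beta$ is the indicator of $Y_1\times[2,3]$. It has the traces of $W(\one)$, so $O(1)$ moves lead from it to $W(\one)$. Continue with the sequence above, and then with the background. This defines $P_i$ for all $i\ge0$.

By (L1) and (L2), the only cell that could be complete for $P_0,P_1$ is $Z_0$, and it lacks $A_0$. A complete cell for $P_1,P_2$ would carry $A_1$ and hence lie in $Y_1\times[0,3]$. There $P_1$ and $P_2$ agree, so this is impossible too.

{\bf The boundary conditions.}
Give the layer $z_d=i$ the labeling $P_i$. Translate $(y,x)$ so that all points of all rooms have coordinates $z_1,\dots,z_{d-1}\ge2$. If $C$ is large enough, then for the duration of the sequence these points also satisfy $z_1+\dots+z_d\le n-2$.

For \Sp, restrict the labeling to $V_n$. The color $A_0=d$ is not used in layer $0$. In layers $0$ and $1$, a color $i\le d-2$ other than $0$ is used only where $y_i\ge1$, and the color $d-1$ only where $x\ge2$. So the corresponding coordinate $z_i$ is positive. The color $0$ is used in these layers only where all $y_i\le0$ and $x\le1$, and there $z_0>0$. In later layers, colors other than $d$ occur only in rooms, where $z_0,\dots,z_d$ are all positive. Thus we have a valid coloring.

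For \Mi, restrict the labeling to $[0,n]^d$. We have $\sigma_d=0$ in layer $0$ and $\sigma_d=1$ in layer $n$. For $i<d$, we have $\sigma_i=0$ on the face $z_i=0$, and $\sigma_i=1$ on the face $z_i=n$ in layers $0$ and $1$. Reset $\sigma_i$ to $1$ on the rest of that face. A cell containing a modified point avoids layer $0$ and all rooms. It therefore lacks $A_1$, and no new solution appears.

In both cases, player $j$ can compute his input without seeing $\xi_j$. Every solution determines a complete cell, hence a room, hence a satisfied target.
\end{proof}

\section{Reducing Disjointness to Term Identities}\label{sec:hard}

Our hard search problem is to find a vertex at which an integer flow is not conserved. The reduction plants one known solution and makes it indistinguishable from a solution created by an intersection. This method is due to Raz and Wigderson \cite{RW92}. It was developed for the NOF model in \cite{BPS07,GP18}, and applied to End-of-Line in \cite{GR18,HR23}. We give a direct proof of the version we need.

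\subsection{Encoding a Product}

The following is a standard affine randomized encoding; see \cite{AIK14}.

\begin{claim}\label{clm:enc}
For all $p$ and $M$, there are a set $\Sigma$ of size at most $M^{2^p}$, a function $g:\Sigma^p\to\Z_M$, and a randomized encoding of $r,w_1,\dots,w_p\in\Z_M$ by $\eta\in\Sigma^p$, such that:
\begin{enumerate}
\item $\eta_j$ depends only on $w_j$, $r$ and the random coins;
\item $g(\eta)=r+w_1\cdots w_p$;
\item the distribution of $\eta$ depends only on $r+w_1\cdots w_p$.
\end{enumerate}
\end{claim}

\begin{proof}
For $p=1$, take $\eta_1=r+w_1$. For $p>1$, let $q=w_2\cdots w_p$, choose $r_1,r_2,r_3\in\Z_M$ uniformly and independently, and put
\[
e_1=w_1+r_1,\quad e_2=q+r_2,\quad e_3=w_1r_2+r_3,\quad e_4=r+r_3-r_1r_2-r_1q.
\]
The triple $(e_1,e_2,e_3)$ is uniform, and $e_1e_2-e_3+e_4=r+w_1q$. So the joint distribution of the $e_i$ depends only on $r+w_1q$.

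Put $\eta_1=(e_1,e_3)$. Encode $e_2$ and $e_4$ recursively with fresh coins, using $-r_1w_2$ in place of $w_2$ for $e_4$. Given $r_1,r_2,r_3$, the distribution of these two encodings depends only on $e_2$ and $e_4$. Each $\eta_j$ consists of at most $2^p$ residues.
\end{proof}

\subsection{Construction}

Let $G=(U,E)$ be the Bene\v s network \cite{Ben65} on $m$ inputs. It is a directed graph with $O(m\log m)$ vertices and maximum degree $4$. It has distinct vertices $\vin(i)$ and $\vout(i)$ for $0\le i<m$. For every permutation $\pi$, it contains edge-disjoint directed paths $F^\pi_i$ from $\vin(i)$ to $\vout(\pi(i))$, each of length $h=2\log_2m$. We identify each path with its indicator vector.

For $\phi\in\Z^E$, the \emph{defect} at a vertex $\nu$ is
\[
\delta_\nu(\phi)=\sum_{e\text{ into }\nu}\phi_e-\sum_{e\text{ out of }\nu}\phi_e+[\nu=\vin(0)].
\]
The defects always add up to $1$. Set
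\[
\rho=100\sqrt h,\qquad L=\bigl\lceil\rho\sqrt{2\ln(200|E|)}\,\bigr\rceil=O(\log m),\qquad M=2L+3.
\]
Take $g$ from Claim~\ref{clm:enc}, and read its values as integers in $[-L-1,L+1]$. Forehead $j$ carries one symbol $\xi_{e,j}\in\Sigma$ for each edge $e$. The input defines the flow $\phi_e=g(\xi_{e,1},\dots,\xi_{e,p})$.

\begin{claim}\label{clm:identity}
There is a term identity of size $m\polylog m$ in which each target is tagged with a vertex, and a satisfied target certifies that its vertex has nonzero defect.
\end{claim}

\begin{proof}
An assignment $\omega$ to the symbols on a set of edges defines a term $\tau_\omega$, satisfied exactly when the input agrees with $\omega$. A set of at most four edges has at most $S=|\Sigma|^{4p}=\polylog m$ assignments. If we enlarge the set within this size limit, then $\tau_\omega$ differs from the sum of the terms of its extensions by a sum of at most $S$ splits. To see this, split off the possible values of the new symbols one at a time.

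For an edge $e$, let $X_e=\sum_\omega g(\omega)\tau_\omega$, summed over assignments to $e$. For a vertex $\nu$, extend all terms to the edges at $\nu$. This gives
\[
\sum_{e\text{ into }\nu}X_e-\sum_{e\text{ out of }\nu}X_e+[\nu=\vin(0)]\,\one
=\sum_\omega\delta_\nu(\omega)\,\tau_\omega+\bigl(O(MS^2)\text{ signed splits}\bigr),
\]
where $\omega$ ranges over assignments to the edges at $\nu$. Write $\delta_\nu(\omega)\tau_\omega$ as $|\delta_\nu(\omega)|=O(M)$ signed targets tagged with $\nu$. Now sum over $\nu$. The left sides add up to $\one$.
\end{proof}

We will hide the paths by adding a random circulation. Let $\Gamma\subset\Z^E$ be the lattice of integer flows that are conserved at every vertex. Draw $\gamma\in\Gamma$ with probability proportional to $\exp(-\|\gamma\|_2^2/2\rho^2)$.

\begin{claim}\label{clm:gauss}
We have $\Pr[\|\gamma\|_\infty>L]\le0.01$. If $\kappa\in\Gamma$ and $\|\kappa\|_2^2\le4h$, then $\gamma$ and $\gamma+\kappa$ are within total variation distance $0.01$.
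\end{claim}

\begin{proof}
Let $H(q)=\sum_{\gamma\in\Gamma}\exp(-\|\gamma-q\|_2^2/2\rho^2)$. Poisson summation on the span of $\Gamma$ gives $H(q)\le H(0)$ for all $q$, since the Fourier transform of a Gaussian is positive \cite{Ban93}. Completing the square,
\[
\mathbb E\,e^{\langle\theta,\gamma\rangle}=e^{\rho^2\|\theta\|_2^2/2}\,\frac{H(\rho^2\theta)}{H(0)}\le e^{\rho^2\|\theta\|_2^2/2}.
\]
Hence $\Pr[|\gamma_e|>L]\le2e^{-L^2/2\rho^2}$, and a union bound gives the first statement.

Since $\mathbb E\gamma=0$, the relative entropy of $\gamma+\kappa$ with respect to $\gamma$ is
\[
\frac{\mathbb E\bigl(\|\gamma+\kappa\|_2^2-\|\gamma\|_2^2\bigr)}{2\rho^2}=\frac{\|\kappa\|_2^2}{2\rho^2}.
\]
By Pinsker's inequality, the distance is at most $\|\kappa\|_2/2\rho\le0.01$.
\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Consider a protocol for the identity of Claim~\ref{clm:identity}. The players can test whether a term is satisfied with $p$ bits. After $O(1)$ repetitions, we may therefore assume that the protocol names a vertex of nonzero defect with probability at least $0.99$, and otherwise reports failure.

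Let $(w_{ij})$, for $1\le i<m$, be an instance of unique disjointness. With public coins, choose a uniform permutation $\pi$ and an independent circulation $\gamma$ as above. Consider the flow
\[
\phi=\gamma+F^\pi_0+\sum_{i=1}^{m-1}\Bigl(\prod_jw_{ij}\Bigr)F^\pi_i.
\]
The paths are edge-disjoint, so each $\phi_e$ is a public integer plus at most one product. Encode each $\phi_e$ modulo $M$ independently by Claim~\ref{clm:enc}, using zero factors if there is no product. Each resulting $\xi_j$ depends only on forehead $j$ and the public coins. Also, the distribution of $\xi$ given $\phi$ and $\pi$ depends only on $\phi$.

The players run the protocol on $\xi$. They answer $1$ if it names a vertex other than $\vout(\pi(0))$, and $0$ otherwise.

Suppose that all products are $0$. With probability at least $0.99$ we have $\|\gamma\|_\infty\le L$, and then the flow defined by $\xi$ is exactly $\phi$. Its only vertex of nonzero defect is $\vout(\pi(0))$. So the players answer $1$ with probability at most $0.01$.

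Suppose instead that product $i$ alone equals $1$. Let $\pi'$ be $\pi$ with the values at $0$ and $i$ exchanged. Then
\[
\kappa=F^\pi_0+F^\pi_i-F^{\pi'}_0-F^{\pi'}_i
\]
lies in $\Gamma$, and it has at most $4h$ nonzero entries, all $\pm1$. By Claim~\ref{clm:gauss}, the distributions of $\xi$ given $\pi$ and given $\pi'$ are within distance $0.01$. Since $\pi(0)\ne\pi'(0)$,
\[
\Pr[\text{output is }\vout(\pi(0))\mid\pi]+\Pr[\text{output is }\vout(\pi'(0))\mid\pi']\le1.01.
\]
Averaging over $\pi$, the protocol names $\vout(\pi(0))$ with probability at most $0.505$. So the players answer $1$ with probability at least $0.48$.

A constant number of repetitions now solves unique disjointness with error at most $1/3$.
\end{proof}

\section{Protocols}\label{sec:upper}

The first protocol below is the usual divide and conquer algorithm from the query model; see \cite{CD08}. The second is the binary search of \cite{GKP21}, stated for any number of players and for both problems.

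\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We first attach colorings to an instance of \Mi. Triangulate the cube by Kuhn's subdivision of its cells. For $k\le d$, let the \emph{$k$-color} of $z$ be the least $i\le k$ with $\sigma_i(z)=1$, or $0$ if there is none. For $i\le k$, the $k$-color $i$ is absent from the face $z_i=0$, and the $k$-color $0$ is absent from the face $z_i=n$. By the cubical Sperner lemma \cite{Kuh60}, the face $z_{k+1}=\dots=z_d=0$ contains an odd number of $k$-simplices with all $k$-colors. On any simplex with all $k$-colors, none of $\sigma_1,\dots,\sigma_k$ is constant.

{\bf Divide and conquer.}
In \Mi{} we use $d$-colors. In both problems the number of panchromatic simplices is then odd, and the color of a publicly chosen vertex can be announced with $O(1)$ bits. For a lattice cube, the parity of the number of panchromatic simplices in it is determined by the colors on the boundary of its intersection with the domain.

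The players announce the colors on the boundary of the domain. They start from a cube containing the domain, whose side is a power of two less than $2n$. Given a cube of side $s$ and odd parity, they announce the $O(s^{d-1})$ colors on its bisecting hyperplanes, and pass to a subcube of odd parity. The total cost is $O(n^{d-1})$.

{\bf Binary search.}
Suppose that $k_1\ge d-1$. In \Sp, say that the first player holds the colors $2,\dots,d$. He merges $0$ and $1$ into one \emph{special} class, and treats each other color as a class. In \Mi, say that he holds the coordinates $1,\dots,d-1$. His classes are the $(d-1)$-colors, and $0$ is special.

In both cases he knows a partition of the vertices into $d$ classes. Call a $(d-1)$-simplex a \emph{door} if it has one vertex of each class. Every $d$-simplex has zero or two doors, so the doors form paths and cycles, and the paths end on the boundary.

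In \Sp, boundary doors occur only on the facets $z_1=0$ and $z_0=0$. In \Mi, they occur only on $z_d=0$ and $z_d=n$. In each case the first of the two facets has an odd number of doors. So some path joins the two facets, and the first player can find it alone.

Give each door the value of its special vertex: its color in \Sp, or its value of $\sigma_d$ in \Mi. The path starts with value $0$ and ends with value $1$. By binary search, with $O(\log n)$ steps of $O(\log n)$ bits each, the players find consecutive doors with different values. The simplex containing both doors gives a solution.
\end{proof}

\appendix

\section{Discretizing Brouwer Maps}\label{sec:equiv}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Given $f$, define $\sigma_i$ by the boundary condition when $z_i\in\{0,n\}$, and by $\sigma_i(z)=[f_i(z/n)<z_i/n]$ otherwise. The function $f_i(q)-q_i$ is $3$-Lipschitz. At $q=z/n$ it is nonnegative if $\sigma_i(z)=0$, and nonpositive if $\sigma_i(z)=1$. So for any corner $z$ of a solution cell, $\|f(z/n)-z/n\|_\infty\le3/n$.

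Conversely, given $\sigma_i$, let $\bar\sigma_i$ be the function on the unit cube that equals $\sigma_i(z)$ at $z/n$ and is multilinear on each cube of the grid. Put
\[
f_i(q)=q_i+\frac{1-2\bar\sigma_i(q)}{2dn}.
\]
The function $\bar\sigma_i$ is $n$-Lipschitz in each coordinate, so $f$ is $2$-Lipschitz. The boundary conditions give $\bar\sigma_i(q)\le nq_i$ and $1-\bar\sigma_i(q)\le n(1-q_i)$, whence $0\le f_i(q)\le1$. If $\sigma_i$ is constant on the corners of a grid cube containing $q$, then $|f_i(q)-q_i|=1/(2dn)>\epsilon$. So any grid cube containing an $\epsilon$-fixed point solves $\Mi_n$.
\end{proof}

\end{document}
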